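\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tri}{\mathrm{tri}}
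\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ulim}{ulim}

\title{Standard representations in the fibers of unitary eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dual fibers of the coherent sheaf defining the eigenvariety of a definite unitary group in $n$ variables, as representations of $\GL_n$ at the split places in the tame level. At every point the dual fiber embeds, with the same socle, in a power of the standard representation attached to the local Galois representations. It equals that power if the local parameters are generic. It also equals that power, for arbitrary local parameters, if the $p$-adic Galois representation stays irreducible over the $p$-power cyclotomic extension. The residual representation is only assumed absolutely irreducible.
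\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At a prime $\ell\neq p$, the Hecke eigenspaces in the completed cohomology of modular curves do not always realize the irreducible representation given by the local Langlands correspondence. By Emerton's theorem \cite{Em11} they realize the standard representation of which it is the Langlands quotient. This modified correspondence, due to Breuil and Schneider \cite{BSc}, underlies the correspondence in families of \cite{EH,HM}, and one expects it to govern $p$-adic automorphic forms in every rank. Johansson, Newton and Sorensen \cite{JNS} took up the question on eigenvarieties of definite unitary groups, and answered it up to semisimplification at strongly generic points. Here we determine the fibers up to isomorphism, and we treat non-generic points as well.

Our setting is that of \cite{JNS}. Let $p>2$ and $n\geq2$. Let $F/F^+$ be a CM extension, unramified at all finite places, and let $U/F^+$ be a unitary group in $n$ variables, compact at infinity and quasi-split at the finite places. Let $\Sigma=\Sigma_p\sqcup\Sigma_0$ be a finite set of places of $F^+$ that split in $F$, where $\Sigma_p$ consists of all places above $p$. For a split place $v$ we choose $\tilde v|v$ and identify $U(F_v^+)$ with $\GL_n(F_{\tilde v})$. Tame levels are of the form $K^p=K_{\Sigma_0}K^\Sigma$, with $K^\Sigma$ fixed and hyperspecial. Let $\bar r$ be an absolutely irreducible automorphic mod $p$ representation of $\Gal_F$, with Hecke maximal ideal $\m$ and polarized deformation space $X_{\bar r}=\Spf(R_{\bar r})^{\rig}$.

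The eigenvariety $Y(K^p,\bar r)\subset X_{\bar r}\times\hat T$ is the support of the coherent sheaf $\M$ dual to the Jacquet module $J_B(\hat S(K^p,E)_\m^{\an})$. Here $\hat T$ is the character space of the diagonal torus at $p$. A point $y=(x,\delta)$ carries a Galois representation $r_x$ and a smooth representation
$$
\Pi_y=\varinjlim_{K_{\Sigma_0}}\M_y'=\varinjlim_{K_{\Sigma_0}}J_B^\delta\big(\hat S(K^p,E)_\m[\p_x]^{\an}\big)
$$
of $\prod_{v\in\Sigma_0}\GL_n(F_{\tilde v})$. We extend its scalars to $\bar\Q_p$. Let $\pi_{x,v}$ correspond to $r_x|_{\Gal_{F_{\tilde v}}}$ under local Langlands, and let $\pi_{x,v}^{\st}$ be the standard representation with Langlands quotient $\pi_{x,v}$. The two coincide exactly when $\pi_{x,v}$ is generic.

\begin{thm}\label{main}
Let $y=(x,\delta)$ be any point of $Y(K^p,\bar r)$. There are an integer $m_y\geq1$ and an embedding
$$
\Pi_y\hookrightarrow\Big(\bigotimes_{v\in\Sigma_0}\pi_{x,v}^{\st}\Big)^{\oplus m_y}
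$$
which is bijective on socles. It is an isomorphism in each of the following cases:
\begin{itemize}
\item[(a)] $\pi_{x,v}$ is generic for every $v\in\Sigma_0$;
\item[(b)] $r_x|_{\Gal_{F(\zeta_{p^\infty})}}$ is absolutely irreducible.
\end{itemize}
\end{thm}

Case (b) imposes nothing at $\Sigma_0$, nothing at $p$, and no Taylor--Wiles condition on $\bar r$. It can fail only if $r_x\simeq r_x\otimes\chi$ for a non-trivial character $\chi$ of $\Gal(F(\zeta_{p^\infty})/F)$, and then $\chi^n=1$. So the embedding is an isomorphism at \emph{every} point if $\gcd(n,p(p-1))=1$, or if $\bar r$ is absolutely irreducible over $F(\zeta_{p^\infty})$. We expect it to be an isomorphism without exception. At non-generic points with such a self-twist we prove only the embedding.

Taking invariants gives level lowering on the eigenvariety.

\begin{cor}\label{level}
In cases (a) and (b), $y$ lies on $Y(K_{\Sigma_0}K^\Sigma,\bar r)$ if and only if $\bigotimes_v\pi_{x,v}^{\st}$ has a nonzero $K_{\Sigma_0}$-fixed vector. In particular, any $v\in\Sigma_0$ at which $r_x$ is unramified can be removed from the level.
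\end{cor}

We compare this with earlier work. Theorem 1.1 of \cite{JNS} gives $\Pi_y^{ss}\simeq(\bigotimes_v\pi_{x,v})^{\oplus m_y}$ when each $\pi_{x,v}$ is irreducibly induced from a supercuspidal representation. At other points that paper determines the supercuspidal support, and at Iwahori level it shows that a generic constituent occurs. It leaves open whether $\Pi_y$ is semisimple at generic points. Case (a) proves that it is. Since the socle is always generic, Theorem \ref{main} also shows that the formula of \cite{JNS} fails at every non-generic point. Related results on eigenvarieties are in \cite[\S7.4]{BC} and \cite{Pau}. For $n=2$, descriptions of the kind given here follow from \cite{Em11,CS} under hypotheses at $p$. The statement about socles is a characteristic zero form of the Ihara lemma conjectured in \cite{CHT}; Yang \cite{Ya} proved that conjecture in certain banal cases by a different method. Corollary \ref{level} is an analogue of Mazur's principle, of which partial mod $p$ versions in higher rank appear in \cite{Helm,Bo}.

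The proof has three steps. First we interpolate relations in the affine Hecke algebra which detect the ranks of the powers of the monodromy operator. They deform Tanisaki's relations \cite{Ta} for the cohomology of Springer fibers, and the induction of \cite{Ta,GP} shows that they cut out the standard module.

Next we show that the socle is generic. We restrict forms to a unitary group in $n-1$ variables and twist by characters of auxiliary prime conductor. A non-generic vector would satisfy a polynomial equation that cannot hold for all twists. Prescribing a local type by restriction is an idea found in \cite{BuS,Pr}, and the twisting resembles the horizontal measures of \cite{KN}. These two steps give the embedding and case (a).

For case (b) we patch at the characteristic zero point $x$, following \cite{Pan,NT} and above all Thorne \cite{Th22}, with ultraproducts as in \cite{Sch} and the patched eigenvariety of \cite{BHS}. We control the patched sheaf on a ball whose radius does not change under suitable base change. Uniformity of this kind, in fixed weight for $\GL_2$, is due to Thorne \cite{Th26}. After a base change that makes $q_v-1$ much smaller than the radius, freeness over the diamond operators at $v$ lets us pass between all local components. This step descends from \cite{SW,Tay}. A freeness criterion in the spirit of \cite{Di} completes the proof.

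Sections \ref{notation} and \ref{ev} collect notation and known results. The first two steps occupy sections \ref{mono} and \ref{socle}. Section \ref{patch} constructs the patched sheaf, section \ref{change} studies its support, and section \ref{pf} proves case (b).

\section{Notation and terminology}\label{notation}

The coefficient field $E$ has integers $\OO$ and uniformizer $\varpi$. We enlarge it freely, so that the points under discussion are rational and the components are geometrically irreducible. A \emph{branch} at a point is an irreducible component of the spectrum of the completed local ring. We write $\epsilon$ for the cyclotomic character and $\WW$ for weight space, which has dimension $n[F^+:\Q]$. Frobenius elements are geometric.

\subsection{Automorphic forms}

Fix a uniform principal congruence subgroup $K_p$ of $G=U(F^+\otimes\Q_p)$. The finite groups $U(F^+)\cap gK_pK^pg^{-1}$ are then trivial. The space $\hat S(K^p,E)$ consists of the continuous functions on $U(F^+)\backslash U(\A_f)/K^p$, with the supremum norm. The locally constant functions are dense in it, and they lie in a sum of automorphic representations.

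An automorphic $\pi$ has a Galois representation $r_\pi$. At a split place $v\nmid p$ it agrees up to semisimplification with $\mathrm{rec}(\pi_v\otimes|\det|^{(1-n)/2})$, which we call the \emph{parameter} of $\pi_v$ \cite[Thm.~6.5]{Th12}. If $r_\pi$ is irreducible, the base change of $\pi$ is cuspidal, $\pi_v$ is generic, and the agreement includes monodromy \cite{Car}. Conversely, a regular algebraic conjugate self-dual cuspidal representation of $\GL_n(\A_F)$ that is unramified outside $\Sigma$ descends to $U$ with a $K^\Sigma$-fixed vector, and with multiplicity one \cite{Lab,KMSW}.

\subsection{Hecke algebras}\label{hecke}

The affine Hecke algebra $\HH_n(q)$ has generators $T_1,\dots,T_{n-1}$ and commuting invertible generators $\theta_1,\dots,\theta_n$, with the usual relations. We normalize them by
$$
(T_i-q)(T_i+1)=0,\qquad T_i\theta_{i+1}T_i=q\theta_i .
$$
A \emph{sign vector} is a vector on which every $T_i$ acts by $-1$, and $e$ is the idempotent projecting to sign vectors. A pair $(\Phi,N)$ of $n\times n$ matrices, with $\Phi$ invertible and $N\Phi=q\Phi N$, determines segments $(a,qa,\dots,q^{l-1}a)$ of eigenvalues. Their lengths form the Jordan type $\lambda$ of $N$. Each segment gives a one-dimensional module spanned by a sign vector. The modules induced from these, in any order, have the same constituents. They have dimension $n!/\prod\lambda_i!$ and a line of sign vectors, and their weights are the shuffles of the segments.

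Let $\s$ be the Bernstein component of $\bigotimes_v\pi_{x,v}$. By \cite{BK} an idempotent $e_\s$ identifies it with the modules over an algebra $\HH=\bigotimes_j\HH_{n_j}(q_j)$, compatibly with segments and induction. On the Galois side, taking multiplicity spaces for inertia turns a parameter of this inertial type into pairs $(\Phi_j,N_j)$. We again write $e$ for the product of the sign idempotents. Then $e\HH e$ is identified with the center $\mathfrak Z$. Linear duals are made into left modules by the anti-involution fixing the generators, and simple modules are self-dual.

Let $\Delta$ be the module of $\bigotimes_v\pi_{x,v}^{\st}$, and put $\nabla=\Delta'$. We use the following facts \cite{Ze,JS}. A simple module is generic if and only if it has a sign vector. The module $\Delta$ has a simple generic socle, so $\nabla$ is generated by its sign vector. The cosocle $L$ of $\Delta$ is simple and occurs once. The other constituents of a standard module have strictly larger Jordan type than its cosocle.

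\subsection{Local deformations}\label{local}

Let $\X_v$ be the rigid space of lifts of $\bar r|_{\Gal_{F_{\tilde v}}}$. Put $\X_0=\prod_{v\in\Sigma_0}\X_v$ and $\X_p=\prod_{v|p}\X_v$. The space $\X_0$ is a reduced local complete intersection of dimension $n^2|\Sigma_0|$, and it is smooth at the parameters of generic representations. Frobenius has distinct eigenvalues at the generic points of the unipotent part. Fixing the inertial type and the Jordan types defines a smooth locally closed subspace of full dimension, on which the segments move independently. See \cite[\S1.3]{BLGGT}, \cite{Sho} and \cite[Prop.~2.1]{Hel}. Thus $\X_0$ has a unique branch $C_x$ at $x$ along which the Jordan types are constant. It is smooth, and the Jordan types are generically larger on all other branches.

Let $X_{\tri}\subset\X_p\times\hat T$ be the trianguline variety, normalized by the automorphism of $\hat T$ used in \cite[Thm.~3.21]{BHS}. It is equidimensional of dimension $n^2|\Sigma_p|+[F^+:\Q]n(n+1)/2$. It is smooth at the points $(r,\delta)$ such that $\delta$ is regular and is the parameter of a triangulation of $r$ \cite[Thm.~2.6]{BHS}.

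\section{Eigenvarieties}\label{ev}

We need a small extension of the usual construction. Let $\Lambda=\OO[[K_p\times\Z_p^d]]$, and let $R$ be a complete Noetherian local $\OO[[\Z_p^d]]$-algebra with finite residue field. Let $M$ be an $\OO$-flat $R[G]$-module, finite over $\Lambda$, with dual Banach representation $\Pi$. The dual of $J_B(\Pi^{\an})$ defines a coherent sheaf $\mathcal N$ on $\Spf(R)^{\rig}\times\hat T$. Put $\mathcal B=\Spf(\OO[[\Z_p^d]])^{\rig}\times\WW$.

\begin{lem}\label{jac}
Suppose that $\rho\in R$, as a $\Lambda$-linear endomorphism of $M$, factors through a finite free $\Lambda$-module. The following hold on the locus $\rho\neq0$.
\begin{itemize}
\item[(1)] The completed stalks of $\mathcal N$ are finite free over the completed local rings of $\mathcal B$. The support is finite over a Fredholm hypersurface over $\mathcal B$.
\item[(2)] Let $z$ be a point above $b\in\mathcal B$. The dual of $\hat{\mathcal N}_z/\m_b$ is a direct summand of a Banach space $\mathcal F(\Pi)$, compatibly with all operators commuting with $R[G]$. The space $\mathcal F(\Pi)$ and its unit ball are functorial in the $\Lambda$-module $M$.
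\end{itemize}
\end{lem}

\begin{proof}
Let $N_0$ and $T_1$ be the upper unipotent and the diagonal subgroups of $K_p$. Let $\mathsf U$ be the Hecke operator on $N_0$-invariants given by a strictly contracting element of $T$. The Jacquet module is the finite slope part of $(\Pi^{\an})^{N_0}$, and $\mathsf U$ improves the radius of analyticity along the opposite unipotent subgroup. If $M$ is free, the dual of $(\Pi^{\an})^{N_0}$ is a limit of projective Banach modules over affinoids exhausting the character space of $T_1\times\Z_p^d$, and such an improving operator is compact on them. Then (1) follows from Riesz theory; see \cite[\S4.2]{Em06} and \cite[Prop.~3.11, \S5]{BHS}.

In general write $\rho=\beta\alpha$, where $\alpha:\Pi\to\Pi_1$, $\beta:\Pi_1\to\Pi$, and $\Pi_1$ is dual to a finite free module. These maps preserve $N_0$-invariants and each radius of analyticity. So $\alpha\mathsf U\beta$ is compact on the Banach modules attached to $\Pi_1$. The map $\alpha$ identifies the finite slope part of $\rho\mathsf U$ with that of $\alpha\mathsf U\beta$, and (1) follows as before.

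For (2), let $\mathcal F(\Pi)$ consist of the $N_0$-fixed vectors on which $T_1\times\Z_p^d$ acts through $b$, and which are analytic for a fixed, sufficiently deep congruence subgroup. The operator $\mathsf U$ is compact on this space. The space in (2) is a simultaneous generalized eigenspace on which $\mathsf U$ is invertible, so a Riesz projector splits it off.
\end{proof}

An irreducible space that is finite over a Fredholm hypersurface over $\mathcal B$, and has dimension $\dim\mathcal B$, has Zariski open image in $\mathcal B$. It therefore has a Zariski dense set of points whose weight is dominant algebraic and as regular as we like relative to the slope, as in \cite[Thm.~3.19]{BHS}. At such points the eigenvectors in a Jacquet module come from locally algebraic vectors \cite[Thm.~4.4.5]{Em06}.

Only finitely many inertial types occur in $\X_0$. So $Y(K^p,\bar r)$ is independent of $K_{\Sigma_0}$ once this group is small. We fix such a level and write $Y$. The space $Y$ is reduced, and has a Zariski dense set of classical points at which the dual fiber is $\bigotimes_v\pi_v^{K_v}$ \cite[Prop.~4.2, Lem.~7.7]{JNS}. We may take them to be non-critical crystalline points with regular parameter, so that they map to smooth points of $\X_0\times X_{\tri}$. By excellence we obtain the following.

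\begin{lem}\label{genpt}
The generic point of any branch of $Y$ maps to a smooth point of $\X_0\times X_{\tri}$. At this point $e\M$ has length at most one.
\end{lem}

\section{Interpolation of the monodromy}\label{mono}

For a pair $(\Phi,N)$ as in \S\ref{hecke}, put $\chi_k(X)=\det(X-\Phi\mid\im N^{n-k})$. We call an $\HH_n(q)$-module \emph{bounded by} $(\Phi,N)$ if, for $1\leq k\leq n$, the remainder of $\prod_{i\leq k}(X-\theta_i)$ on division by $\chi_k(X)$ acts as zero. An $\HH$-module is \emph{bounded by $x$} if this holds for each pair $(\Phi_j,N_j)$ attached to $x$. The condition passes to subquotients and duals.

\begin{lem}\label{induced}
A module induced from the segments of $(\Phi,N)$ is bounded by $(\Phi,N)$.
\end{lem}

\begin{proof}
This is a polynomial identity in the starting points of the segments. We may therefore assume the weights are distinct, so that the $\theta_i$ act semisimply. The first $k$ entries of a shuffle omit at most the last $n-k$ entries of each segment. Hence they include the eigenvalues of $\Phi$ on $\im N^{n-k}$.
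\end{proof}

\begin{lem}\label{tanisaki}
If $V$ is bounded by $(\Phi,N)$ and generated by a sign vector $v$, then $\dim V\leq n!/\prod\lambda_i!$.
\end{lem}

\begin{proof}
Write $\lambda_1\geq\dots\geq\lambda_l>0$ and $r_j=\rk N^j=\sum_i\max(\lambda_i-j,0)$. Let $\sigma_{a,k}$ be the $a$-th elementary symmetric polynomial in $\theta_1,\dots,\theta_k$. Each $\theta_i$ is a root of $\chi_n$, so $V$ is spanned by polynomials in the $\theta_i$ applied to $v$. The subalgebra $\HH_n^+$ generated by the $T_i$ and $\theta_j$ is graded by the degree in $\theta$. In the associated graded module of $V$ we have
\begin{equation}\label{rel}
\sigma_{a,k}v=0\qquad(a>k-r_{n-k}).
\end{equation}
We prove the bound, by induction on $n$, for all $\HH_n^+$-modules $V$ generated by a sign vector satisfying \eqref{rel}.

Let $0\leq k<n$ and $j=n-1-k$. Write $\sigma_{a,k+1}=\sigma_{a,k}+\theta_{k+1}\sigma_{a-1,k}$ and apply $T_{n-1}^{-1}\cdots T_{k+1}^{-1}$ to \eqref{rel} for $k+1$. This gives
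\begin{equation}\label{rec}
\sigma_{a,k}v=-q^{-j}\theta_n\sigma_{a-1,k}v\qquad(a>k+1-r_j).
\end{equation}
For $k=n-1$, the two relations give $\theta_n^lv=0$. So $V$ is filtered by the $\HH_{n-1}^+$-modules $V_i=\theta_n^{i-1}V/\theta_n^iV$ for $1\leq i\leq l$. Each is generated by the sign vector $v_i=\theta_n^{i-1}v$.

We claim that $v_i$ satisfies \eqref{rel} for the partition obtained by lowering $\lambda_i$ by one. By \eqref{rec}, $\sigma_{a,k}v_i=0$ for $a>k+1-r_j$. If $\lambda_i>j$ nothing more is required. If $\lambda_i\leq j$ we must also treat $a=k+1-r_j$. In that case the number $b=r_j-r_{j+1}$ of parts exceeding $j$ is at most $i-1$. By \eqref{rec}, $\theta_n^b\sigma_{a,k}v$ is a multiple of $\sigma_{a+b,k}v$, and this vanishes by \eqref{rel}. The claim follows. Summing the inductive bounds over $i$ gives $n!/\prod\lambda_i!$.
\end{proof}

\begin{prop}\label{universal}
Let $V$ be a finite-dimensional $\HH$-module bounded by $x$. If its cosocle is generic, there is a surjection $\nabla\otimes eV\to V$. If its socle is generic, there is an injection $V\to\Delta\otimes eV$. Both maps are bijective on sign vectors.
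\end{prop}

\begin{proof}
The largest quotient of $\HH e$ bounded by $x$ surjects onto $\nabla$ by Lemma \ref{induced}. It equals $\nabla$ by Lemma \ref{tanisaki}, applied to each tensor factor. This gives a map $\nabla\otimes eV\to V$ with image $\HH eV$. The cokernel has no generic constituent, so it vanishes if the cosocle of $V$ is generic. The second statement is dual.
\end{proof}

\begin{prop}\label{bounded}
Near $y$, only the Bernstein component $\s$ occurs in $\M$. Every subquotient of $e_\s\hat\M_y$ that is killed by $\p_x$ is bounded by $x$.
\end{prop}

\begin{proof}
The Weil--Deligne representations at $\Sigma_0$ are defined over $R_{\bar r}[1/p]$, and their inertial type is locally constant. Pass to the direct factor where it is the type of $x$. Then only $\s$ occurs in the locally constant functions, and hence, by density, in $\hat S(K^p,E)_\m$.

Over this factor consider one of the pairs $(\Phi,N)$, and call its rank $n$. For all $k$ and $r$ we claim that
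\begin{equation}\label{minor}
\prod_{i\leq k}(X-\theta_i)\cdot{\textstyle\bigwedge^r}\big((X-\Phi)^{-1}N^{n-k}\big)
\end{equation}
acts as a polynomial in $X$. In other words, the coefficients of negative powers of $X$ in its expansion at infinity kill $e_\s\hat S(K^p,E)_\m$. By density it suffices to check this on each automorphic representation. Its local components are generic, hence induced from their segments. On $\im N^{n-k}$, every minor of $(X-\Phi)^{-1}$ has denominator dividing $\chi_k$. The claim now follows from Lemma \ref{induced}.

Specialize to $x$ and let $r$ be the rank of $N^{n-k}$ there. The second factor of \eqref{minor} becomes $\chi_k(X)^{-1}\bigwedge^rN^{n-k}$, and $\bigwedge^rN^{n-k}\neq0$.
\end{proof}

From now on, stalks at $y$ are replaced by their $e_\s$-parts and viewed as $\HH$-modules.

\section{Genericity of the socle}\label{socle}

\begin{lem}\label{central}
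The identity component of the Zariski closure $\mathbf G$ of $(r_x\times\epsilon)(\Gal_F)$ contains an element $(a,b)$ with $a$ scalar and $b\neq1$. Consequently there is a split place $w\notin\Sigma$ at which the unramified representation $\pi_{x,w}$ is generic.
\end{lem}

\begin{proof}
The group $\mathbf G$ is reductive and $\epsilon$ has infinite image. So $\epsilon$ is non-trivial on the connected center of $\mathbf G^0$. The norm under $\mathbf G/\mathbf G^0$ sends this torus into the center of $\mathbf G$, and raises $\epsilon$ to a positive power. Schur's lemma gives the first claim. Hence the Zariski open condition that no two eigenvalues of $r_x(\sigma)$ have ratio $\epsilon(\sigma)$ holds for some $\sigma$. Now apply Chebotarev's theorem.
\end{proof}

\subsection{Restriction to $\GL_{n-1}$}

Let $F_u$ be a local field with residue field of order $q$ prime to $p$. For a smooth $\bar\Z_p[\GL_n(F_u)]$-module $V$, let $\JJ(V)\subset V$ be the bottom step of the Bernstein--Zelevinsky filtration \cite{BZ}, \cite[\S3.1]{EH}. The functor $\JJ$ is exact. As a $\GL_{n-1}(F_u)$-module, $\JJ(V)$ is the tensor product of the top derivative $V^{(n)}$ with the Gelfand--Graev representation, which is compactly induced from a generic character of the unipotent subgroup. Let
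$$
\xi=\prod_{i=1}^n\prod_{j=1}^{n-1}(\alpha_i-q\beta_j),
$$
where $\alpha_i$ and $\beta_j$ are the eigenvalues of a fixed Frobenius element on parameters for $\GL_n$ and $\GL_{n-1}$. This is an element of the tensor product of the two Bernstein centers. Put $K^\flat=\GL_{n-1}(\OO_{F_u})$, and let $K^1$ be the kernel of the determinant modulo the maximal ideal.

\begin{lem}\label{bz}
\begin{itemize}
\item[(1)] If $V$ is a $\bar\Q_p$-vector space, then $\xi^{n-1}V\subset\JJ(V)$.
\item[(2)] Let $V$ be torsion-free, and let $f\in V$ be fixed by $\GL_n(\OO_{F_u})$. There is $f^1\in V^{K^1}$, linear and functorial in $f$, with $\sum_{k\in K^\flat/K^1}kf^1=\xi^{n-1}f$.
\end{itemize}
\end{lem}

\begin{proof}
The $\GL_{n-1}$-module $V/\JJ(V)$ has $n-1$ graded pieces. For $1\leq k<n$, the $k$-th piece is the normalized induction of $V^{(k)}\otimes|\det|^{1/2}$ on $\GL_{n-k}$ and the Gelfand--Graev representation of $\GL_{k-1}$. On it, the Bernstein center of $\GL_{n-k}$ provides a common monic factor of degree $n-k$ of $\prod(X-\alpha_i)$ and $\prod(X-q\beta_j)$. So their resultant $\xi$ acts as zero. This proves (1).

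In (2), $\xi$ acts on $f$ through integral spherical Hecke operators of the two groups. Thus $\xi^{n-1}f$ lies in $V\cap\JJ(V[1/p])$. This intersection is $\JJ(V)$, because $\JJ$ is an exact subfunctor of the identity. View $\xi^{n-1}f$ as a function on $\GL_{n-1}(F_u)$. Let $f^1$ be its truncation to the elements with determinant in $\varpi_u^\Z(1+\varpi_u\OO_{F_u})$.
\end{proof}

\subsection{Twisting}

Since $F/F^+$ is unramified at all finite places, $[F^+:\Q]$ is even. So there is a definite unitary group $U^\flat$ in $n-1$ variables that is quasi-split at all finite places. Adding a line of suitable discriminant to its hermitian space embeds it in $U$. For a split place $v\nmid p$, let $\xi_v$ be the operator above for $U^\flat(F_v^+)\subset U(F_v^+)$.

\begin{prop}\label{twist}
Let $v\neq w$ be split places prime to $p$. Let $\omega\neq1$ be a character of $\OO_{F_{\tilde w}}^\times$ of order prime to $p$. Let $f$ be a locally constant $\bar\Q_p$-valued function on $U(F^+)\backslash U(\A_f)$. Assume that $f$ lies in the sum of the automorphic representations unramified at $w$, and that $\GL_{n-1}(\OO_{F_{\tilde w}})$ acts on it by $\omega\circ\det$. Then $\|\xi_vf\|\geq\|f\|$.
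\end{prop}

\begin{proof}
Suppose not. By weak approximation at $v$ and $w$, we may translate at the other places and rescale so that $f(1)=\|f\|=1$ and $\|\xi_vf\|<1$. Choose a compact open subgroup $K$ fixing $f$. Let $\mathcal A$ be the unit ball in the space of $K$-fixed functions satisfying the two assumptions. Let $\mathcal A^\flat$ be the unit ball in the space of automorphic functions on $U^\flat$ of level $K\cap U^\flat(\A_f)$ that transform by $\omega\circ\det$ at $w$. Both have finite rank, and restriction maps $\mathcal A$ to $\mathcal A^\flat$.

The coefficients of the characteristic polynomial of $\sigma\in\Gal_F$ act on these spaces through the Galois representations that occur. They act as limits of Hecke operators at good places. So they generate finite $\Z_p$-algebras $\T\subset\End\mathcal A$ and $\T^\flat\subset\End\mathcal A^\flat$. Modulo $p$ they depend only on the image of $\sigma$ in some finite quotient $\Gal(F_0/F)$. The polynomial
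$$
\xi_v(X)=\prod_{i,j}(\alpha_i-q_vX\beta_j)
$$
has coefficients in $\T\otimes\T^\flat$, and its leading and constant coefficients are units. Modulo $p$ it therefore divides $X^a-1$ for some $a\geq1$.

Choose $\tau$ in the inertia group at $\tilde w$ with $\omega(\tau)\neq1$. Its eigenvalues are all $1$ on the Galois representations for $\mathcal A$, and all $\omega(\tau)$ on those for $\mathcal A^\flat$. Write $\tilde v^h=(\varpi_v)$ with $h\geq1$, and put $\kappa=\varpi_v/\bar\varpi_v$. The field $F_0(\zeta_{p^\infty})$ is finitely ramified at $\tilde v$, so it does not contain $\kappa^{1/p^b}$ for $b$ large. Given $l\geq b$, Chebotarev's theorem gives a split place $u$, prime to all the data, whose Frobenius agrees with $\tau$ on $F_0(\zeta_{p^l})$ and such that $\kappa$ is not a $p^b$-th power modulo $\tilde u$. In particular $q_u\equiv1\bmod p^l$, and
\begin{equation}\label{euler}
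(\xi_u^{n-1}f)(1)\equiv(1-\omega(\tau))^{n(n-1)^2}\pmod p
\end{equation}
is a unit.

Let $C$ be the ray class group of conductor $u$ of the norm one torus of $F/F^+$, and let $c_v\in C$ be the class of a uniformizer at $v$. Then $c_v^h$ is the image of $\kappa^{-1}$ under the map $(\OO_F/\tilde u)^\times\to C$. The kernel of this map comes from the roots of unity of $F$. The order of $\kappa$ modulo $\tilde u$ is divisible by $p^{l-b+1}$. Taking $l$ large, we arrange that $p$ divides the order of $c_v^a$.

For a function $\varphi$ that is spherical at $u$, use Lemma \ref{bz}(2) at $u$ to define
$$
\PP(\varphi)(g)=\sum_{k\in K^\flat/K^1}\varphi^1(gk)\,[\det(gk)]^{-1},\qquad g\in U^\flat(\A_f).
$$
This takes values in the group ring of $C$. The map $\PP$ does not increase norms, and it sends $\mathcal A$ to $\mathcal A^\flat[C]$. The $d$-th elementary symmetric function $s_d$ of the $\beta_j$ at $v$ is a distribution supported on elements whose determinant has valuation $d$. Hence $\PP(s_d\varphi)=[c_v]^ds_d\PP(\varphi)$.

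Regard $\PP$ as an element $\bar\PP$ of $\Hom(\T f,\mathcal A^\flat\otimes\bar{\mathbb F}_p)[C]$, which is a module over $(\T\otimes\T^\flat)[C]$. We have $\|\xi_v\varphi\|<1$ for all $\varphi\in\T f$. So $\xi_v([c_v])\bar\PP=0$, and $\bar\PP$ is invariant under $c_v^a$. Its augmentation is then divisible by the order of $c_v^a$, and hence is zero. But the augmentation of $\PP(f)(1)$ is the unit \eqref{euler}. This is a contradiction.
\end{proof}

Let $\bar\M$ be the quotient of $\hat\M_y$ by the maximal ideal of the weight of $y$.

\begin{cor}\label{ihara}
The socle and the cosocle of $\bar\M$ are generic.
\end{cor}

\begin{proof}
Take $w$ as in Lemma \ref{central}, and choose $\omega$. The representation $\pi_{x,w}$ contains the Gelfand--Graev representation of $\GL_{n-1}$. So it contains a nonzero vector transforming by $\omega\circ\det$. By irreducibility there are operators $\beta,\beta'$ at $w$ with two properties: $\beta$ sends spherical vectors to vectors transforming by $\omega\circ\det$, and $\beta'\beta$ is a spherical Hecke operator with eigenvalue $1$ on $\pi_{x,w}$.

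Let $v\in\Sigma_0$. By Proposition \ref{twist} and density, $\|\xi_v\beta f\|\geq\|\beta f\|$ for all continuous $f$ of any level $K_{\Sigma_0}K^\Sigma$. Suppose $f$ generates a representation of $\GL_n(F_{\tilde v})$ with zero top derivative. Then $\xi_v^{n-1}f=0$ by Lemma \ref{bz}(1), and therefore $\beta f=0$. Since $\beta'\beta$ is invertible on $\bar\M'$, the socle of $\bar\M'$ is generic.

By Lemma \ref{jac}(2), the smooth representation corresponding to $\bar\M'$ is a direct summand of the space of automorphic forms with coefficients in the Banach $K_p$-module $V=\mathcal F(\mathcal C(K_p,E))$. Its contragredient is thus a summand of the space of forms with coefficients in $V'$. Pairing with vectors of $V$ gives a separating family of equivariant maps from the latter space to scalar-valued continuous functions. The same argument, with the contragredient of $\pi_{x,w}$, shows that the contragredient has generic socle. So the cosocle of $\bar\M'$ is generic too.
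\end{proof}

\begin{proof}[Proof of the embedding in Theorem \ref{main}, and of case (a)]
By Proposition \ref{bounded}, $\Pi_y$ lies in the component $\s$, and its module $\M_y'$ is bounded by $x$. This module is nonzero and finite-dimensional. It is a submodule of $\bar\M'$, so its socle is generic. Proposition \ref{universal} gives the embedding, with $m_y=\dim e\M_y$. The image contains every sign vector, hence the socle of the target. In case (a) the target is semisimple.
\end{proof}

\section{Patching in a ball of uniform radius}\label{patch}

From now on we assume (b). Extend $r_x$ to $\Gal_{F^+}$ with values in the group $\mathcal G_n(\OO)$ of \cite{CHT}, and let $\Gamma$ be the image of $r_x\times\epsilon$. We call a constant \emph{uniform} if it depends only on the subgroup $\Gamma\subset\mathcal G_n(\OO)\times\Z_p^\times$, and not on $F$ or $\Sigma$. Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. For modules $L_l$ over a local ring with maximal ideal $\mathfrak n$, put $\ulim L_l=\varprojlim_k\prod_{\mathcal U}L_l/\mathfrak n^k$.

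\subsection{Auxiliary primes}

Let $\ad=M_n(\OO)$ with the adjoint action. The Lie algebra of $\Gamma$ is reductive. It acts semisimply on $\ad(1)\otimes E$, and without invariants by Lemma \ref{central}. So its cohomology vanishes in all degrees. By Lazard's theorem, $H^0$ and $H^1$ of $\Gamma$ with values in $\ad(1)\otimes E/\OO$ are finite.

By (b) the group $r_x(\Gal_{F(\zeta_{p^\infty})})$ spans $M_n(E)$. Its Zariski closure is reductive, so its semisimple elements also span. Fix finitely many that do. Their eigenprojectors span as well. Consider pairs $(\sigma,\varepsilon)$, where $\sigma\in\Gal_{F(\zeta_{p^\infty})}$ lifts one of these elements and $\varepsilon\in\ad$ is a primitive multiple of one of its eigenprojectors. Each pair gives a functional $\phi\mapsto\tr(\varepsilon\phi(\sigma))$ on $H^1(\Gal_{F^+,\Sigma},\ad(1)\otimes E/\OO)$.

If all of these vanish on $\phi$, then varying the lifts shows that the restriction of $\phi$ to the kernel of $\Gal_{F^+,\Sigma}\to\Gamma$ is killed by a uniform power of $p$. By inflation-restriction the same holds for $\phi$. The cohomology group is an Artinian $\OO$-module. So there are finitely many pairs $(\sigma_i,\varepsilon_i)$, $1\leq i\leq t$, whose functionals have a common kernel $\mathcal D$ of uniformly bounded exponent. The number $t$ is not uniform.

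Choose sets $Q_l=\{u_{l,1},\dots,u_{l,t}\}$ of split places outside $\Sigma$, with norms $\equiv1\bmod p^l$, such that the Frobenius at $\tilde u_{l,i}$ tends to $\sigma_i$ in $\Gal_{F^+,\Sigma}$. Let $\mathfrak t_{l,j}$ be the module of $\Sigma$-framed first order deformations of $r_x$ with values in $\varpi^{-j}\OO/\OO$, subject to three conditions. They are unramified outside $\Sigma\cup Q_l$, their framed restrictions at $\Sigma$ are trivial, and inertia at $u_{l,i}$ acts through multiples of $\varepsilon_i$.

For $l\gg j$, the local condition at $u_{l,i}$ has length $j+\lg H^0$, where $\lg$ denotes length. Its annihilator consists of the unramified classes killed by the $i$-th functional. So the dual Selmer group is the preimage of $\mathcal D$ in $H^1(\Gal_{F^+,\Sigma},\ad(1)/\varpi^j)$. It has length $\lg\mathcal D[\varpi^j]+\lg H^0(F^+,\ad(1)/\varpi^j)$. The Greenberg--Wiles formula now gives
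\begin{equation}\label{gw}
\lg\mathfrak t_{l,j}=gj+\lg\mathcal D[\varpi^j],\qquad g=t-[F^+:\Q]\,n(n-1)/2 .
\end{equation}
Here the terms $H^0(F^+,\ad/\varpi^j)$ and $H^0(F_{\tilde v},\ad/\varpi^j)$, $v\in\Sigma$, cancel against the framings. Since $\varepsilon_i$ is primitive, $\mathfrak t_{l,j}$ is the $\varpi^j$-torsion of $\mathfrak t_{l,j+1}$. Therefore
\begin{equation}\label{tangent}
\mathfrak t=\varinjlim_j{\textstyle\prod_{\mathcal U}}\mathfrak t_{l,j}\simeq(E/\OO)^g\oplus\mathcal D .
\end{equation}

\subsection{The patched ring}

We use the parahoric level structures of \cite{Th22}. Let $d_i$ be the rank of $\varepsilon_i$. At $u=u_{l,i}$, let $U_0$ be the parahoric subgroup of type $(n-d_i,d_i)$. Let $U_1$ be the kernel of a surjection $U_0\to\Z/p^l$ that factors through the determinant of the second block. Let $\Phi_i$ and $\Psi_i$ be the images of Frobenius and of a generator of tame inertia in the universal deformation. Let $1+\gamma_i$ be the diamond operator corresponding to that generator.

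The $U_1$-invariants of a smooth module are identified with invariants in its Jacquet module. So the two Levi blocks give monic polynomials $A_i$ and $B_i$, of degrees $d_i$ and $n-d_i$, whose coefficients are commuting integral Hecke operators; see \cite[\S3]{Th22}. Put
$$
\rho_i=\Res(A_i,B_i),\qquad\tilde\rho_i=\rho_i\Res(A_i(X),B_i(q_uX))\Res(A_i(q_uX),B_i(X)).
$$
On automorphic forms of this level, localized at $\m$, we have
\begin{equation}\label{tw}
A_iB_i=\det(X-\Phi_i),\qquad\tilde\rho_i^{\,n!}(\Psi_i-1)A_i(\Phi_i)=0,\qquad\tilde\rho_i^{\,n!}(\Psi_i-1-\gamma_i)B_i(\Phi_i)=0 .
\end{equation}
To see this, take a generalized eigenspace in $\pi_u^{U_1}$. It has dimension at most $n!$, so we may assume that $\tilde\rho_i$ has nonzero eigenvalue. Then $A_i$ and $B_i$ act by scalars. The cuspidal supports of the two blocks are disjoint and unlinked. So the generic representation $\pi_u$ is induced from a generic unramified representation and a twist of one. The identities follow from local-global compatibility.

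The framed deformation ring of level $\Sigma\cup Q_l$ is a power series ring over the unframed one, in $n^2|\Sigma|$ variables $z$. Adjoin to it power series variables $\eta_1,\dots,\eta_t$ and the coefficients of polynomials $A_i,B_i$. Impose \eqref{tw}, with
$$
\gamma_i=\rho_i\eta_i .
$$
Let $R_l$ be the local factor at which $A_i$ reduces to the characteristic polynomial of $r_x(\sigma_i)$ on the image of $\varepsilon_i$. These rings have a bounded number of generators. So $R_\infty=\varprojlim_k\prod_{\mathcal U}R_l/\m_{R_l}^k$ is complete and Noetherian. The representation $r_x$, the chosen factorizations and $\eta=z=0$ define an $\OO$-point of $R_\infty$. We call it $x$, and write $\p$ for its ideal. The elements $\rho_i(x)$ and $\tilde\rho_i(x)$ are nonzero, with uniformly bounded valuations.

\begin{lem}\label{ball}
There is a uniform $s\geq1$ with the following property. Let $\B_0\subset\X_0$ and $\B_p\subset\X_p$ be the loci of lifts congruent to $r_x$ modulo $p^s$. Then $x$ has an affinoid neighborhood $\Omega\subset\Spf(R_\infty)^{\rig}$, on which no $\rho_i$ vanishes, with a closed immersion $\Omega\hookrightarrow\B_0\times\B_p\times\D^g$. Here $\D^g$ is a closed polydisc.
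\end{lem}

\begin{proof}
Consider derivations $R_\infty\to E/\OO$ at $x$ that vanish on the local lifting rings at $\Sigma$. Differentiate \eqref{tw}, and write $\rho_i$ as a combination of $A_i$ and $B_i$. This shows that after multiplication by a uniform power of $p$ the underlying Galois deformation lies in $\mathfrak t$. If that deformation is zero, the same equations show that the derivatives of $A_i$, $B_i$ and $\eta_i$ are killed by a uniform power of $p$. Both checks involve one $i$ at a time, so $t$ does not affect the constants.

By \eqref{tangent} and duality, there is a uniform $c$ and a map to $R_\infty$, from a power series ring in $g$ variables over the local lifting rings, such that
$$
p^c\p\subset\mathfrak qR_\infty+\p^2 .
$$
Here $\mathfrak q$ is the ideal of $x$ in the source. Increase $c$ so that $|\rho_i(x)|\geq|p^c|$ for all $i$, and put $s=2c+2$. Let $\Omega$ be the generic fiber of the $p$-adic completion of $R_\infty[\p/p^{c+1},\mathfrak q/p^s]$. No $\rho_i$ vanishes on it. In this ring $p^c\p$ is divisible by $p^s$, so $\p/p^{c+1}$ is divisible by $p$. The ring is therefore topologically generated by $\mathfrak q/p^s$, which gives the closed immersion.
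\end{proof}

\subsection{The patched module}

Let $M_l$ be the $\OO$-dual of the integral completed automorphic forms of level $U_1$ at $Q_l$, localized at $\m$ and at the chosen factorizations. It is finite free over $\OO[[K_p]][(\Z/p^l)^t]$. Put
$$
\Lambda=\OO[[K_p]][[\eta,z]],\qquad M^\dagger=\ulim\,M_l[[\eta,z]]/(\gamma_i-\rho_i\eta_i)_i,\qquad\rho=\prod_i\rho_i,\qquad M_\infty=\rho M^\dagger .
$$
The limit is taken over $\Lambda$. We have no bound on the ranks of the $M_l$. The substitution $\gamma_i=\rho_i\eta_i$ compensates for this.

\begin{lem}\label{finite}
The $\Lambda$-module $M^\dagger$ is the completion of a free module, and $M_\infty$ is finitely generated.
\end{lem}

\begin{proof}
The module $\ulim M_l[[\eta,z]]$, formed over $\Lambda[[\gamma]]$, is the completion of a free module. Consider the Koszul complex of the commuting operators $\gamma_i-\rho_i\eta_i$ on it. Modulo the maximal ideal $\m_\Lambda$ this is the Koszul complex of the regular sequence $\gamma_i$. So it is a split resolution of its cokernel $M^\dagger$, which proves the first claim.

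For the second, work modulo $p^l$ at $u=u_{l,i}$. The Iwahori--Hecke algebra is then the group algebra of $\Z^n\rtimes S_n$. Let $Z_0\subset Z_1$ be the invariants of $S_n$ and of $S_{n-d_i}\times S_{d_i}$ in its Laurent polynomial subring. By \cite[\S2]{Th22} there is an element $\sum a_k\otimes b_k\in Z_1\otimes_{Z_0}Z_1$, killed by the ideal of the diagonal, such that $\sum a_kw(b_k)$ is $\rho_i$ on the trivial coset and $0$ on the other cosets. Let $\Tr_i$ be the sum of a set of representatives for $\GL_n(\OO_{F_{\tilde u}})/U_0$. For a $U_0$-fixed vector $f$ in any smooth module killed by $p^l$, we obtain
\begin{equation}\label{trace}
\rho_if=\sum_ka_k\Tr_i(b_kf).
\end{equation}
Apply this to the compact induction from $U_0$, which is the quotient by $\gamma_i$ of the compact induction from $U_1$. We find $a_k'$ and $a'$ in the group ring of $\GL_n(F_{\tilde u})$ such that
$$
\rho_if=\sum_ka_k'\Tr_i(b_kf)+a'\gamma_if
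$$
for all $U_1$-fixed $f$. Put $\Theta_if=(\Tr_i(b_kf))_k$. Suppose $\eta_i$ acts locally nilpotently, commuting with the group. Then
\begin{equation}\label{implication}
\Theta_if=0\ \text{ and }\ \gamma_if=\rho_i\eta_if\quad\Longrightarrow\quad\rho_if=a'\eta_i\rho_if\quad\Longrightarrow\quad\rho_if=0 .
\end{equation}

Let $S$ be the Pontryagin dual of $M_l[[\eta,z]]/(p^l,\gamma_i-\rho_i\eta_i)$. It is a space of automorphic forms with values in the dual of $(\OO/p^l)[[\eta,z]]$. Put $\Theta=\Theta_1\cdots\Theta_t$. Operators at different places commute. So repeated use of \eqref{implication} shows that $\rho$ kills $\ker(\Theta|_S)$.

Now suppose that $\m_\Lambda$ kills $\Theta f$. Apply \eqref{implication} to $\eta_i\prod_{j\neq i}\Theta_jf$. We get $\gamma_i\prod_{j\neq i}\Theta_jf=0$, so $\Theta f$ is spherical at $u_{l,i}$. This holds for every $i$. Hence $\Theta f$ is a tuple, of fixed length, of mod $\varpi$ forms of level $K_pK^p$. The socle of $\Theta S$ thus has dimension bounded independently of $l$. Dually, the image of $\rho$ on the dual of $S$ lies in a submodule with a bounded number of generators. Passing to the limit proves the claim, since $\Lambda$ is Noetherian.
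\end{proof}

The group $G$ and the Hecke algebra at $\Sigma_0$ act on $M_\infty$. So does $R_\infty$, because the local ring $\prod_{\mathcal U}R_l$ acts on each finite module $M_\infty/\m_\Lambda^k$. The map $\rho:M^\dagger\to M_\infty$ lifts to a finite free cover of $M_\infty$. So Lemma \ref{jac} applies, and gives a sheaf $\M_\infty$. We write $y$ also for the point $(x,\delta)$ of the patched space.

\begin{prop}\label{support}
\begin{itemize}
\item[(1)] $\hat\M_{\infty,y}/(\eta)\simeq\hat\M_y[[z]]$, compatibly with all actions.
\item[(2)] Over $\Omega$, the support of $e\M_\infty$ is a union of irreducible components of $\B_0\times X_{\tri}|_{\B_p}\times\D^g$.
\item[(3)] At $y$, the sheaves $\M_\infty$ and $e\M_\infty$ have the same support.
\end{itemize}
\end{prop}

\begin{proof}
For a smooth module $V$ killed by $p^l$, consider the natural map $Z_1\otimes_{Z_0}V^{\GL_n(\OO_{F_{\tilde u}})}\to V^{U_0}$ and the map $f\mapsto\sum a_k\otimes\Tr_i(b_kf)$. They are $Z_1$-linear, and both composites are $\rho_i$, as in \eqref{trace}. In the limit they identify $M_\infty/(\eta)$, up to modules killed by a power of $\rho$, with the original framed module coinduced to the ring of factorizations of the polynomials $\det(X-r^{\mathrm{univ}}(\sigma_i))$. That ring is \'etale over the deformation ring at $x$. This proves (1).

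On the spherical vectors of any algebraic weight in the dual of $M_l$, the local rings at $p$ act through their crystalline quotients. The spherical Hecke operators there act through the characteristic polynomial of crystalline Frobenius. These identities do not depend on $l$, so they hold for $M^\dagger$ and its quotient $M_\infty$, as in \cite[\S4]{CEG}. By Lemma \ref{jac} and the remark after it, points of very regular weight and small slope are Zariski dense in the support of $\M_\infty$ on $\rho\neq0$. They are crystalline with non-critical refinement, so they lie over $X_{\tri}$. Hence so does the whole support there, as in \cite[Thm.~3.21]{BHS}. The support of the summand $e\M_\infty$ is equidimensional of dimension $t+n^2|\Sigma|+n[F^+:\Q]$. By \eqref{gw} this is the dimension of the product in (2). Now (2) follows from Lemma \ref{ball}.

By (1), Corollary \ref{ihara} and Nakayama's lemma, $\hat\M_{\infty,y}$ is generated by its sign vectors. This proves (3).
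\end{proof}

\section{Change of components}\label{change}

\subsection{The case of $q_v$ close to $1$}

\begin{prop}\label{qone}
Put $m=sn^2$. Suppose that, for every $v\in\Sigma_0$, the representation $r_x|_{\Gal_{F_{\tilde v}}}$ is trivial modulo $p^m$ and $q_v-1\in n!\,p^m\Z_p$. Take Iwahori level at $\Sigma_0$, and let $Z$ be an irreducible component of $X_{\tri}|_{\B_p}$. If the support of $e\M_\infty$ contains $C\times Z\times\D^g$ for one irreducible component $C$ of $\B_0$, then it does so for all.
\end{prop}

\begin{proof}
We change the component at one place $v$ at a time. Put $q=q_v$. Let $\Phi$ and $\Psi$ be the images of Frobenius and of a generator of tame inertia. The factor $\B_v$ of $\B_0$ consists of the pairs $\Phi=1+p^s\phi$, $\Psi=\exp(p^s\nu)$, with $\phi,\nu$ integral, $\nu$ nilpotent and $\nu\Phi=q\Phi\nu$. Let $\mathbf v$ be the first standard basis vector, and put
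$$
D=\det(\Phi^{n-1}\mathbf v,\dots,\Phi\mathbf v,\mathbf v).
$$

\emph{Step 1. Every component of $\B_v$ contains a point where $\nu=0$, $\Phi$ has distinct eigenvalues, and $|D|>|p^m|$.}

The reduction of the component in the coordinates $(\phi,\nu)$ has dimension $n^2$. It lies in the variety of commuting pairs with $\nu$ nilpotent. That variety is a union of vector bundles over the nilpotent orbits, each of total dimension $n^2$. The centralizer of a nilpotent matrix contains a cyclic matrix: add distinct scalars to the Jordan blocks. So $\mathbf v$ is a cyclic vector for $\phi$ on a dense open subset of each bundle. Hence the component has a non-empty open subset on which $|D|=|p|^{sn(n-1)/2}$. Choose a point in it where $\Phi$ has distinct eigenvalues. Scaling $\nu$ by the unit disc preserves each component, so we may scale it to $0$.

\emph{Step 2. Two identities.}

Fix $1\leq i<n$. Let $I'$ be the kernel of a surjection from the Iwahori subgroup onto $\Z/p^m$ that factors through the $i$-th diagonal entry. Let $1+\gamma$ be the diamond operator of our generator of inertia. Through the Jacquet module, integral operators $\theta_j$ act at level $I'$, with $\prod(X-\theta_j)=\det(X-\Phi)$. We also have $\det(X-\Psi)=(X-1)^{n-1}(X-1-\gamma)$.

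Let $P$ be the matrix with $j$-th column $\prod_{k>j}(\Phi-\theta_k)\mathbf v$. Then $\det P=D$. Moreover $\Phi P=PJ$ and $\adj(P)\Phi=J\adj(P)$, where $J$ has diagonal $(\theta_j)$ and ones just above it. Put
$$
(b_{jk})=\adj(P)(\Psi-1)P,\qquad b_i=b_{i,i+1},\qquad a_i=q\theta_i-\theta_{i+1}.
$$
We claim that $b_{ii}=D\gamma$ and $b_{i+1,i+1}=0$ at level $I'$, and that $a_ib_i=0$ at Iwahori level.

It suffices to check this, for all vectors $\mathbf v$, on a representation induced from the segments of its parameter. Multiply $\Phi$ by a variable element of a maximal torus in the centralizer of the Frobenius-semisimplified parameter, chosen in a Borel subgroup containing the unipotent part of $\Phi$. This moves the segments independently. So we may assume that $\Phi$ has distinct eigenvalues and $D\neq0$. The weights of the Jacquet module are then distinct, and each orders the eigenlines of $\Phi$ into a flag stable under $\Psi$. The columns of $P$ are a basis adapted to that flag. Thus $P^{-1}\Psi P$ is upper triangular, with the diamond eigenvalues on the diagonal. The relation $\nu\Phi=q\Phi\nu$ gives $a_ib_i=0$. This proves the claim.

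Modulo $\gamma^2$ we have $(\Psi-1)^{n+1}=0$. Hence $\Psi^{q-1}\equiv1$ modulo $(p^m,\gamma^2)$. So modulo this ideal $\Phi$ commutes with $\Psi$, and $J$ commutes with $(b_{jk})$. The $(i,i+1)$ entry of the last commutator gives
\begin{equation}\label{key}
b_ia_i\equiv D\gamma\pmod{(p^m,\gamma^2)}.
\end{equation}

\emph{Step 3. At a point $y_1$ over $\Omega$ with $|D|>|p^m|$, we have $\ker a_i=\im b_i$ and $\ker b_i=\im a_i$ on $\hat\M_{\infty,y_1}$.}

Write $a=a_i$ and $b=b_i$. Form $M^\dagger$ at level $I'$, with the same auxiliary primes. By the proof of Lemma \ref{finite} it is the completion of a free $\Lambda[\Z/p^m]$-module, and its coinvariants are $M^\dagger$ at Iwahori level. Modulo $(p^m,\gamma^2)$ it is therefore isomorphic to $(M^\dagger/p^m)[\gamma]/\gamma^2$. Take the coefficient of $\gamma$ in \eqref{key}, and lift. We obtain $\Lambda$-linear endomorphisms $\alpha,\beta,h$ of $M^\dagger$ with
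$$
D=b\alpha+\beta a+p^mh .
$$
Since $ab=0$, we have $a\,p^mh=(D-a\beta)a$. By induction $D^k=b\alpha_k+\beta_ka+p^{mk}h^k$ for suitable $\alpha_k,\beta_k$. Multiplying by $\rho$ gives identities on $M_\infty$,
$$
\rho D^k-p^{mk}h_k=b\alpha_k'+\beta_k'a,\qquad h_k,\alpha_k',\beta_k'\in\End_\Lambda(M_\infty).
$$
Let $V$ be the finite-dimensional fiber of $\hat\M_{\infty,y_1}$ over $\mathcal B$. By Lemma \ref{jac}(2) we obtain identities of the same shape on $V$, in which the $h_k$ are bounded. Since $\rho(y_1)\neq0$ and $|D(y_1)|>|p^m|$, the left side is invertible on $V$ for large $k$. It maps $\ker a$ into $\im b$. As $ab=ba=0$, it follows that $\rk a+\rk b=\dim V$. So both equalities hold on $V$. They lift to $\hat\M_{\infty,y_1}$, which is free over the completed local ring of $\mathcal B$.

\emph{Step 4. Conclusion.}

Let $y_1$ be a point of the support whose coordinate at $v$ is as in Step 1. Take its other coordinates to be smooth points of the given components. Order the eigenvalues of $\Phi$ by concatenating the maximal segments that they form. Since they are distinct, this ordering is a weight of just one simple module, the generic one, and it occurs once. Its idempotent is therefore conjugate to the sign idempotent at $v$. So $e\hat\M_{\infty,y_1}$ is isomorphic to the corresponding weight space at $v$, taken inside the sign vectors at the other places.

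On this weight space the $\theta_j$ act through the eigenvalues of the universal $\Phi$. Use a basis of eigenvectors. The completed local ring of $\X_v$ is then a power series ring over
$$
E[[a_i,b_i:i\in\mathcal I]]/(a_ib_i:i\in\mathcal I),\qquad\mathcal I=\{i:a_i(y_1)=0\},
$$
because $b_i$ is a unit times the $(i,i+1)$ entry of $\nu$. A branch is a choice, for each $i\in\mathcal I$, of which of $a_i,b_i$ vanishes.

Suppose that two branches differ only at $i$, and that just one of them is in the support. Localize at the generic point of their intersection. The module is Cohen--Macaulay, so one of $a_i,b_i$ is injective on it, and then the other is zero. By Step 3 the first is also surjective. This contradicts Nakayama's lemma. So all branches at $y_1$ are in the support.

The locus $\nu=0$ is a polydisc. It is thus a single component of $\B_v$, and it contains all the points from Step 1. We may pass from the given component to it, and from it to any other.
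\end{proof}

\subsection{Descent}

\begin{prop}\label{descent}
Let $C$ and $Z$ be branches of $\X_0$ and $X_{\tri}$ at $y$. If the support of $e\hat\M_{\infty,y}$ contains $C\times Z\times\D^g$, then it contains $C_x\times Z\times\D^g$.
\end{prop}

\begin{proof}
By \cite[Lem.~4.1.2]{CHT} there is a solvable totally real Galois extension $F_1^+/F^+$, split completely at $p$, over which the local hypotheses of Proposition \ref{qone} hold for $m=sn^2$. We may take it linearly disjoint from any given finite extension. Since $\Gamma$ has open Frattini subgroup, we can thereby keep $\Gamma$ unchanged. So the same $s$ serves over $F_1=FF_1^+$, and Proposition \ref{qone} applies there. Let $Y_1$ be the eigenvariety over $F_1$.

Restriction, together with the diagonal map on characters, is a finite morphism $\res$ from $X_{\bar r}\times\hat T$ to its analogue over $F_1$ \cite[Lem.~1.2.3]{BLGGT}. Base change of classical points shows that $\res(Y)\subset Y_1$.

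The space $\res^{-1}(Y_1)$ is finite over a Fredholm hypersurface over $\WW$, so its dimension is at most $\dim\WW$. We claim that its components of that dimension lie in $Y$. Such a component has a dense set of points of very regular weight and small slope. Their images in $Y_1$ are classical. By solvable descent \cite[Lem.~1.4]{BLGHT} and descent to $U$, their Galois representations come from automorphic representations of $U$. These have the same components at $p$, because $p$ splits completely. So the points lie on $Y$, and the claim follows.

Cut the branch $C\times Z\times\D^g$ by $\eta=z=0$. By Proposition \ref{support}(1) and dimension, the result contains a branch of $Y$. By Lemma \ref{genpt}, its generic point maps to a smooth point of $X_{\tri}$ lying on $Z$. Its image in $Y_1$ therefore lies over just one branch of the trianguline variety for $F_1$, namely $Z_1=Z^{[F_1:F]}$. So $Z_1$ occurs in the patched support over $F_1$. By Proposition \ref{qone} it occurs with every branch away from $p$. By Proposition \ref{support}(1), $Y_1$ then contains the entire germ at $\res(y)$ of the locus lying over $Z_1$.

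Let $\mathcal E$ be the germ at $y$ of the locus in $X_{\bar r}\times\hat T$ lying over $C_x\times Z$. This does not depend on the framings. We have shown that $\mathcal E\subset\res^{-1}(Y_1)$. Now apply the obstruction theory of \cite[\S2.2--2.3]{CHT} to $r_x$, noting that $H^0(F^+,\ad(1)\otimes E)=0$. It presents the completed framed deformation ring over the local ones, with at most $[F^+:\Q]n(n-1)/2$ more relations than variables. Hence $\dim\mathcal E\geq\dim\WW$, and by the claim $\mathcal E$ contains a branch of $Y$.

This branch lies on some branch of the patched support. By Lemma \ref{genpt} it lies over only one branch of $\X_0\times X_{\tri}$, which must be $C_x\times Z$. Proposition \ref{support}(2) and (3) finish the proof.
\end{proof}

\section{Proof of the main result}\label{pf}

Write $\hat\M_\infty=\hat\M_{\infty,y}$ and $W=e\hat\M_\infty$. Let $O_0$ be the completed local ring of $\X_0$ at $x$. Choose a system of parameters for $X_{\tri}\times\D^g$ at $y$, and lift it to $\X_p\times\hat T\times\D^g$. Let $O$ be the power series ring over $O_0$ in these parameters. It is reduced and Gorenstein, and its branches correspond to those of $O_0$. By Lemma \ref{jac} and Proposition \ref{support}, $\hat\M_\infty$ is a maximal Cohen--Macaulay $O$-module. Let $I\subset O$ be the ideal of the branch $C_x$, so that $O/I$ is regular. Let $\mu$ be the generic rank of $W$ on that branch.

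\begin{lem}\label{rank}
The generic rank of $W$ on any branch of $O$ is at most $\mu$. In particular $\mu\geq1$.
\end{lem}

\begin{proof}
A branch $C\times Z\times\D^g$ of the support contains a branch of $Y$. Localize $W$ at the generic point of the latter. By Lemma \ref{genpt}, its quotient by the regular sequence $(\eta,z)$ has length one. So the localization is cyclic, and is isomorphic to a local ring whose maximal ideal is generated by a regular sequence. This ring is a domain. Hence $W$ has length one at the generic point of $C\times Z\times\D^g$.

The rank of $W$ on the branch $C$ of $O$ is thus the sum of the degrees of $Z\times\D^g$ over the chosen parameters, taken over those $Z$ that occur with $C$. Now apply Proposition \ref{descent}.
\end{proof}

Let $\hat\HH$ and $\hat{\mathfrak Z}$ be the completions at the central character of $x$. The center $\hat{\mathfrak Z}$ acts on $\hat\M_\infty$ through the natural map $\hat{\mathfrak Z}\to O_0$, since the corresponding identities hold on every $M_l$. Let $f\in\hat\HH$ be a primitive idempotent for $L$, so that $\dim fV$ is the multiplicity of $L$ in $V$. The spaces $f\nabla$ and $f\Delta$ are lines. By \S\ref{hecke} we can choose $a\in f\hat\HH e$ nonzero on $\nabla$, and $b\in e\hat\HH f$ nonzero on $\Delta$. Put $h=ba\in\hat{\mathfrak Z}$.

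\begin{lem}\label{saturated}
We have $hI=0$ in $O$. The module $hW$ is isomorphic to $f\hat\M_\infty$, and is free of rank $\mu$ over $O/I$. The module $W/hW$ is maximal Cohen--Macaulay or zero.
\end{lem}

\begin{proof}
The fiber $\M_y$ is a quotient of a power of $\nabla$. By Nakayama's lemma, $a:W\to f\hat\M_\infty$ is surjective.

The submodule of $\bar\M$ killed by the maximal ideal of $y$ is bounded by $x$, and has generic socle by Corollary \ref{ihara}. So it embeds in a power of $\Delta$, and $b$ is injective on its $f$-part. Hence $b$ is injective on $f\bar\M$. Now $\bar\M$ is the fiber of $\hat\M_\infty$ over $\mathcal B$. So $b:f\hat\M_\infty\to W$ is injective, and its cokernel is free over the completed local ring of $\mathcal B$. This proves that $hW\simeq f\hat\M_\infty$, and the assertion about $W/hW$.

Let $\Delta_C$ be the standard module at the generic point of a branch $C$ of $O_0$. Then $\dim f\Delta_C$ is the multiplicity of $L$ in the module induced from the specializations at $x$ of its segments. If $C\neq C_x$, these segments have larger Jordan type than $x$, so the multiplicity is zero. Then $h$ kills the sign vector of $\Delta_C$, and so vanishes on $C$. Since $O$ is reduced, $hI=0$.

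If $C=C_x$, then $\Delta_C$ is simple and generic, and $\dim f\Delta_C=1$. So $f\hat\M_\infty$ has rank at least $\mu$ on $C_x$. It is a quotient of $W$, so its rank is exactly $\mu$. It is maximal Cohen--Macaulay over the regular ring $O/I$, and hence free.
\end{proof}

\begin{prop}\label{free}
The $O$-module $W$ is free, and $h$ induces an isomorphism $W/IW\simeq hW$.
\end{prop}

\begin{proof}
Choose a system of parameters $\underline t$ of $O$ that generates the maximal ideal of $O/I$. General linear combinations of generators of the maximal ideal of $O$ will do. The modules $O$, $W$, $hW$ and $W/hW$ are free over $E[[\underline t]]$. Write $\bar O$ and $\bar W$ for the reductions modulo $\underline t$. By Lemma \ref{saturated}, $\dim h\bar W=\mu$. Choose $w_1,\dots,w_\mu\in W$ such that the $hw_i$ give a basis of $h\bar W$.

The ring $\bar O$ is Artinian and Gorenstein, with maximal ideal $I\bar O$. The image of $h$ in it is nonzero and killed by $I$, so it spans the socle. The map $\bar O^\mu\to\bar W$ given by the $w_i$ is therefore injective on the socle, and hence injective. On the other hand, Lemma \ref{rank} and a count of ranks over $E[[\underline t]]$ give $\dim\bar W\leq\mu\dim\bar O$. So the map is bijective, and $O^\mu\to W$ is an isomorphism. Finally, $W/IW\to hW$ is a surjection between free $O/I$-modules of the same rank.
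\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (b)]
By Proposition \ref{free} and Lemma \ref{saturated}, the modules $W$ and $f\hat\M_\infty$ have isomorphic fibers at $y$. So $\dim f\M_y=\dim e\M_y=m_y$. Dualizing the embedding of section \ref{socle} gives a surjection $\nabla^{\oplus m_y}\to\M_y$. The simple module $L$ has multiplicity $m_y$ on both sides, so it does not occur in the kernel. But the socle of $\nabla^{\oplus m_y}$ is $L^{\oplus m_y}$. Hence the kernel is zero.
\end{proof}

\end{document}
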